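\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\C}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{Sturm global attractors in arbitrary dimension:\\
Characterization of Thom-Smale complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the global attractors of dissipative parabolic equations
$$u_t=u_{xx}+f(x,u,u_x)$$
on the unit interval, with Neumann boundary conditions and hyperbolic equilibria. The unstable manifolds form a signed regular cell complex, the Thom-Smale complex. Fiedler and Rocha have determined which complexes occur in the plane and among 3-balls. They left higher dimensions open.

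We solve this problem in all dimensions. An oriented regular cell complex occurs if, and only if, it is connected, two directed versions of its incidence graph are acyclic, and two local conditions hold: bipolarity and overlap.

We also extend the list of the 31 Sturm 3-balls with at most 13 equilibria to an exact count, for any number of equilibria. In higher dimensions we show that products of Sturm complexes are Sturm, that their closed cells need not be, and that the solid 120-cell has no Sturm realization.
\end{abstract}

\section{Introduction}\label{sec1}

Consider the scalar equation
\begin{equation}\label{pde}
u_t=u_{xx}+f(x,u,u_x),\qquad 0<x<1,
\end{equation}
with $u_x=0$ at $x=0,1$. Throughout, $f\in C^2$ is dissipative and all equilibria are hyperbolic. The \emph{Sturm global attractor} $\mathcal A_f$ then consists of a finite set $\mathcal E$ of $N$ equilibria and of heteroclinic orbits $v\leadsto w$ between them. The \emph{Morse index} $i(v)$ is the dimension of the unstable manifold $W^u(v)$. The \emph{zero number} $z(v,w)$ counts the sign changes of $v-w$.

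Let $h_\iota:\{1,\dots,N\}\to\mathcal E$ list the equilibria by increasing value at $x=\iota\in\{0,1\}$. Fusco and Rocha \cite{furo91} introduced the \emph{Sturm permutation} $\sigma_f=h_0^{-1}\circ h_1$. It determines $\mathcal A_f$ up to orbit equivalence \cite{firo00}. By \cite{furo91,firo99}, a permutation $\sigma=h_0^{-1}\circ h_1$ of odd length $N$ is a Sturm permutation precisely if it has the following three properties.
\begin{itemize}
\item It is \emph{dissipative}: $\sigma(1)=1$ and $\sigma(N)=N$.
\item It is a \emph{meander}. Place the points on an axis in the order $h_1$. Join $h_0(j)$ to $h_0(j+1)$ by an upper arc for odd $j$, and by a lower arc for even $j$. Then no two arcs cross.
\item It is \emph{Morse}: the numbers
\begin{equation}\label{morse}
i_1=0,\qquad i_{j+1}=i_j+(-1)^{j+1}\sign\big(\sigma^{-1}(j+1)-\sigma^{-1}(j)\big)
\end{equation}
are nonnegative.
\end{itemize}
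For any $f$ with $\sigma_f=\sigma$ we then have $i(h_0(j))=i_j$.

The unstable manifolds are the cells of a regular cell complex, the \emph{Thom-Smale complex} $\C_f$. The cell of $w$ lies in the boundary of the cell of $v$ if, and only if, $v\leadsto w$. See \cite{he85,firo14,firo15}. We identify cells with their equilibria. For $v\leadsto w$ with $i(v)=i(w)+1$ we put
\begin{equation}\label{signs}
[v:w]:=\sign\big(w(0)-v(0)\big).
\end{equation}
This sign tells which of the two top-dimensional hemispheres of $\partial W^u(v)$ contains $w$. We call $\C_f$, with these signs, a \emph{signed Sturm complex}. We will see that the signs determine $\sigma_f$. They therefore determine all the lower-dimensional hemispheres of \cite{firo3d-1,firo20} as well.

Which signed complexes are Sturm? Fiedler and Rocha answered this for planar attractors \cite{firo09,firo08}. In \cite{firo3d-1,firo3d-2} they answered it for \emph{3-balls}, i.e.\ for closures of a single 3-cell, by their \emph{3-cell templates}. In \cite{firo3d-3} they used this result to list all 31 Sturm 3-balls with $N\le13$, up to the \emph{trivial equivalences} generated by $\kappa:u\mapsto-u$ and $\rho:x\mapsto1-x$. For complexes which are already known to be Sturm, they recovered $h_0,h_1$ from the hemispheres in any dimension \cite{firo20}. The general characterization is posed as a main open question in \cite{firo20}, and again in \cite{rofi21}. We are not aware of any later solution.

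To state our answer, let $\C$ be a nonempty finite regular cell complex. Write $w\lessdot v$ if $w$ lies in the boundary of $v$ and $\dim w=\dim v-1$. We call this an \emph{incidence}, with \emph{facet} $w$ and \emph{cofacet} $v$. For $u\lessdot w\lessdot v$ there is exactly one other cell $w'$ with $u\lessdot w'\lessdot v$. We call $w'$ the \emph{completion} of $u\lessdot w\lessdot v$. The four cells form a \emph{diamond} with \emph{middles} $w,w'$.

An \emph{orientation} of $\C$ assigns a sign $[v:w]=\pm1$ to each incidence. The two endpoints of each edge must receive opposite signs, and each diamond must satisfy
\begin{equation}\label{diamond}
[v:w]\,[w:u]=-[v:w']\,[w':u].
\end{equation}
These are the usual incidence numbers of oriented cells, with all vertices oriented positively.

For $\iota\in\{0,1\}$ we define a directed graph $G_\iota$ on the set of cells. Each incidence $w\lessdot v$ contributes one arrow:
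\begin{equation}\label{graphs}
v\to w\quad\text{if }(-1)^{\iota\dim w}[v:w]=+1,\qquad w\to v\quad\text{otherwise}.
\end{equation}
For $s=\pm$ we define the \emph{cores} of $v$ and the \emph{fans} of $w$ as
$$F_s(v):=\{w\lessdot v\,|\,[v:w]=s\},\qquad F^s(w):=\{v\gtrdot w\,|\,[v:w]=s\}.$$
Both are directed graphs. In a core, we draw an arrow from $y$ to $y'$ if $y\to u\to y'$ in $G_0$ for a common facet $u$. In a fan we do the same for common cofacets $u$. Thus a core is the dual graph of a hemisphere. A fan of a vertex consists of its incoming, or its outgoing, edges, linked by the 2-cells between them.

\begin{defi}\label{def:template}
An oriented regular cell complex $\C$ is a \emph{Sturm template} if it has the following four properties.
\begin{itemize}
\item[(i)] $\C$ is connected.
\item[(ii)] Neither $G_0$ nor $G_1$ contains a directed cycle.
\item[(iii)] \emph{Bipolarity.} Each nonempty core or fan has exactly one member without incoming arrows, its \emph{first} member, and exactly one without outgoing arrows, its \emph{last} member.
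\item[(iv)] \emph{Overlap.} Call an incidence $w\lessdot v$ of sign $s$ \emph{leading} if $w$ is first in $F_s(v)$ and $v$ is last in $F^s(w)$. Call it \emph{trailing} if $w$ is last and $v$ is first. Let $w\lessdot v$, $w_1\lessdot v$ and $w\lessdot v_1$ have the same sign. If the latter two are both leading, or both trailing, then $w_1=w$ and $v_1=v$.
\end{itemize}
\end{defi}

Conditions (iii) and (iv) are local. The definition assumes no Hamiltonian paths, meanders, or zero numbers. It does not even assume contractibility.

\begin{thm}\label{thm:main}
A finite regular cell complex with signed incidences is isomorphic to a signed Sturm complex $\C_f$ if, and only if, it is a Sturm template.

In that case each $G_\iota$ has a unique directed Hamiltonian path, and this path is the boundary order $h_\iota$. The map $\C\mapsto h_0^{-1}\circ h_1$ is a bijection from isomorphism classes of Sturm templates to Sturm permutations.
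\end{thm}

Isomorphisms are bijections of cells which preserve incidences and signs. By regularity they are induced by cellular homeomorphisms \cite{bj84}.

Our second result completes the enumeration of \cite{firo3d-3}. A permutation $\pi$ is \emph{Baxter} if there are no $i<j<k$ with $\pi(j+1)<\pi(i)<\pi(k)<\pi(j)$ or $\pi(j)<\pi(k)<\pi(i)<\pi(j+1)$. Let $\beta_{k,a}$ count the Baxter permutations of length $k$ with $a$ right-to-left maxima. Let $\tilde\beta_{k,a}$ count the involutions among them. With $\beta_{0,0}=\tilde\beta_{0,0}=1$, put
\begin{equation}\label{Phi}
\Phi(t):=\sum_{k,a}\beta_{k,a}\,t^k\frac{1+at}{(1-t)^a},\qquad
\Psi(t):=\sum_{k,a}\tilde\beta_{k,a}\,\frac{t^k}{(1-t^2)^{\lfloor a/2\rfloor}}.
\end{equation}

\begin{thm}\label{thm:count}
Let $T_N$ count the Sturm permutations of 3-balls with $N$ equilibria. Let $U_N$ count their classes under trivial equivalence. Then
\begin{align}
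\sum_{n\ge0}T_{2n+7}\,t^n&=\frac{\Phi(t)^2}{(1-t)^2},\label{T}\\
4\sum_{n\ge0}U_{2n+7}\,t^n&=\frac{\Phi(t)^2+\Phi(t^2)}{(1-t)^2}+\frac{\Psi(t)^2+\Phi(t^2)}{1-t^2}.\label{U}
\end{align}
For odd $N\ge7$, both $T_N$ and $U_N$ lie between two positive constant multiples of $8^{N/2}N^{-4}$.
\end{thm}

Every regular cell complex which is the closure of a single 3-cell is Sturm, for suitable signs \cite{firo14}. This realization theorem fails in dimension four, even for a regular polytope.

\begin{thm}\label{thm:120}
The face complex of the solid 120-cell is not the Thom-Smale complex of any Sturm global attractor.
\end{thm}

Several ingredients have precursors. The cores generalize the dual cores of \cite{firo3d-3}. Lemma~\ref{lem:orders}(c) is an abstract version of the minimax property of \cite{firo20,rofi21}. The order of steps in our proof is the program outlined in \cite{rofi21}. The graph $G_0$ is known in higher category theory as the oriented Hasse diagram, and its acyclicity is Steiner's strong loop-freeness \cite{st04}. Hadzihasanovic showed that $G_0$ linearly orders any pasting diagram of dimension at most two \cite{ha21}. We use no results from that theory.

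Section~\ref{sec2} constructs the Hamiltonian pair of a template. Section~\ref{sec3} shows that Sturm complexes are templates. In section~\ref{sec4} we obtain a meander from any template. In section~\ref{sec5} we identify the attractor of that meander and finish the proof of theorem~\ref{thm:main}. Section~\ref{sec6} counts the 3-balls. Section~\ref{sec7} treats examples, including the 120-cell, and section~\ref{sec8} lists what remains open.

\section{Hamiltonian pairs in Sturm templates}\label{sec2}

Trivial equivalences act on abstract orientations as follows. The flip $\kappa$ multiplies all signs by $-1$. It reverses all arrows and preserves (i)--(iv). The reversal $\rho$ multiplies $[v:w]$ by $(-1)^{\dim w}$. It interchanges $G_0$ and $G_1$. It preserves each core and each fan as a graph, except that it may reverse all the arrows of that graph. Hence $\rho$ preserves (i)--(iii). By lemma~\ref{lem:L} below, it also preserves (iv).

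\begin{lem}\label{lem:orders}
Let $\C$ satisfy conditions (i)--(iii) of definition~\ref{def:template}.
\begin{itemize}
\item[(a)] Reachability in $G_\iota$ is a total order $<_\iota$. In particular, $G_\iota$ has a unique directed Hamiltonian path $h_\iota$.
\item[(b)] In each diamond with ends $u,v$, exactly one middle lies between $u$ and $v$ in $<_0$. The other middle, and only that one, lies between them in $<_1$.
\item[(c)] The member of $F_s(v)$ which is nearest to $v$ in one order is the farthest from $v$ in the other order. The same holds for $F^s(w)$ and $w$.
\item[(d)] The pairs of neighbors in $h_0$ are the leading incidences of sign $+$ and the trailing incidences of sign $-$. The pairs of neighbors in $h_1$ are the leading incidences of sign $-$ and the trailing incidences of sign $+$.
\end{itemize}
\end{lem}

\begin{proof}[\textbf{Proof.}]
(a) By $\rho$ we may take $\iota=0$. The arrows from a cell $v$ end in $F_+(v)\cup F^-(v)$. By (ii) and (iii), each of these endpoints is reachable from the first member $w$ of $F_+(v)$, or from the first member $c$ of $F^-(v)$. Suppose both $w$ and $c$ exist. Then $[c:v][v:w]=-1$. By \eqref{diamond}, the completion of $w\lessdot v\lessdot c$ provides a directed path between $c$ and $w$, in one direction or the other. Thus $v$ has at most one upper cover in the reachability order. By $\kappa$, it has at most one lower cover. A finite connected poset with these properties is a chain.

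(b) By \eqref{graphs}, the middle $w$ lies between $u$ and $v$ in $<_0$ if, and only if, $[v:w][w:u]=+1$. It does so in $<_1$ if, and only if, this product is $-1$. Now apply \eqref{diamond}.

(c) All members of $F_s(v)$ lie on one side of $v$, in each order. Let $w,w'$ be joined by an arrow of the core, via $u$. By (b), in each order one of $w,w'$ lies between $v$ and $u$, and the other lies beyond $u$. The roles are opposite in the two orders. Along any directed path of the core, therefore, the distance from $v$ increases in one order and decreases in the other. Every member lies on a directed path from the first member to the last. This proves (c) for cores. For fans, interchange facets and cofacets.

(d) We claim that $w\lessdot v$ are $h_\iota$-neighbors precisely if, in $<_\iota$, $w$ is nearest to $v$ in its core and $v$ is nearest to $w$ in its fan. Necessity is clear. For sufficiency, let $y$ be the $h_\iota$-neighbor of $v$ towards $w$. If $y$ is a facet of $v$, then it lies in the same core as $w$, and so $y=w$. Suppose $y$ is a cofacet of $v$. Since $v$ is not between $y$ and $w$, the completion of $w\lessdot v\lessdot y$ is. That completion lies in the same fan of $w$ as $v$, and is nearer to $w$. This contradiction proves the claim.

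Arrows in cores and fans increase $<_0$. Hence the claim gives (d) for $h_0$. For $h_1$ we combine it with (c).
\end{proof}

Any $h_\iota$-neighbor of a cell is either a facet or a cofacet of that cell. We will use the overlap condition in the following form.

\begin{lem}\label{lem:L}
Assume (i)--(iii). Then (iv) holds if, and only if, the following property holds for both $\iota=0$ and $\iota=1$.
\begin{itemize}
\item[$(L_\iota)$] Let $w\lessdot v$. Suppose the $h_\iota$-neighbor of $v$ towards $w$ is a facet of $v$, and the $h_\iota$-neighbor of $w$ towards $v$ is a cofacet of $w$. Then $v$ and $w$ are $h_\iota$-neighbors.
\end{itemize}
If $\sigma=h_0^{-1}\circ h_1$ is a meander, then $(L_0)$ holds. If $\sigma^{-1}$ is a meander, then $(L_1)$ holds.
\end{lem}

\begin{proof}[\textbf{Proof.}]
Two facets of $v$ have the same sign precisely if they lie on the same side of $v$. The same is true for cofacets of $w$. The equivalence therefore restates lemma~\ref{lem:orders}(d).

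Suppose $(L_0)$ fails, with neighbors $w_1\neq w$ of $v$ and $v_1\ne v$ of $w$. By lemma~\ref{lem:orders}(c), these four cells appear in $<_1$ as $v_1,v,w,w_1$, or in the reverse order. The path $h_0$ traverses the arcs $\{v,w_1\}$ and $\{v_1,w\}$ from cells of equal dimension. Parity of the dimension alternates along $h_0$. Hence the two arcs lie on the same side of the axis, and they cross. The case $\iota=1$ follows by $\rho$.
\end{proof}

To see why we call (iv) an overlap condition, consider a 3-ball as in \cite[definition~1.1]{firo3d-3}. Let $\mathbf{NW}$ be the Western face at the first edge of the meridian $\mathbf{EW}$, and $\mathbf{SE}$ the Eastern face at its last edge. Suppose these faces share no edge of $\mathbf{EW}$. Let $w$ be the last edge of $\mathbf{NW}$ on that meridian, and let $v\ne\mathbf{SE}$ be the Eastern face at $w$. Then $w\lessdot\mathbf{NW}$ is trailing. The last edge $w_1$ of $F_-(v)$ is interior to the Eastern hemisphere, so $w_1\lessdot v$ is trailing too. Since $w_1\neq w$, condition (iv) fails.

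\section{From attractors to templates}\label{sec3}

We use the following known facts about distinct equilibria $v,w,y$ of \eqref{pde}.
\begin{itemize}
\item[(Z0)] The signs of $v-w$ at $x=0$ and $x=1$ differ by the factor $(-1)^{z(v,w)}$. Indeed, all zeros of $v-w$ are simple.
\item[(Z1)] If $v\leadsto w$, then $i(w)\le z(v,w)<i(v)$; see \cite{brfi86,firo96}.
\item[(Z2)] If $v\leadsto w$, then $z(v,y)\ge z(w,y)$. The inequality is strict if $y$ lies between $v$ and $w$ at one of the two boundaries; see \cite{an88}.
\item[(Z3)] Neighbors in $h_\iota$ can be labeled $v,w$ such that $i(v)=i(w)+1$ and $v\leadsto w$. Then $z(v,y)-z(w,y)$ equals $1$ if $y$ lies between $v$ and $w$ at $x=1-\iota$, and equals $0$ otherwise. This is the recursion for zero numbers of \cite{ro91,firo96}, with the sign fixed by (Z2).
\item[(Z4)] Suppose $i(v)>i(w)$, and no $y$ between $v$ and $w$ at $x=0$ satisfies $z(v,y)=z(y,w)=z(v,w)$. Then $v\leadsto w$; see \cite[theorem~2.1]{wo02} and \cite[appendix]{firo3d-2}.
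\end{itemize}
These statements are formally self-dual. Fix an odd integer $K$. If we reverse all connections, and replace $i$ by $K-i$ and $z$ by $K-1-z$, then (Z0)--(Z4) remain valid. Any argument which uses only these facts, diamonds, and the grading of $\C_f$ thus has a \emph{dual}, with facets and cofacets interchanged.

\begin{prop}\label{prop:nec}
Each signed Sturm complex $\C_f$ is a Sturm template. Its Hamiltonian paths are the boundary orders.
\end{prop}

\begin{proof}[\textbf{Proof.}]
In this proof $<_\iota$ denotes the order at $x=\iota$. Global attractors are connected, which gives (i). For $w\lessdot v$, (Z1) implies $z(v,w)=i(w)$. By (Z0), the arrows of $G_\iota$ therefore increase $<_\iota$. This proves (ii). By (Z3), the boundary order $h_\iota$ is a directed Hamiltonian path in $G_\iota$.

\emph{Orientation.} Let $w,w'$ be the endpoints of an edge $v$. If $w$ were between $v$ and $w'$ at $x=0$, then (Z2) would give $z(w',w)<z(v,w)=0$. Hence the endpoints have opposite signs.

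Next take a diamond $u\lessdot w,w'\lessdot v$ with $i(w)=k$. By (Z0), each middle lies between $u$ and $v$ at exactly one boundary. Suppose this is the same boundary for both, with $w$ nearer to $v$. Applying (Z2) to $v\leadsto w'$ and to $w'\leadsto u$ gives
$$k=z(v,w)>z(w',w)>z(u,w)=k-1.$$
This is impossible. We have proved \eqref{diamond}, and the statement of lemma~\ref{lem:orders}(b).

\emph{Bipolarity.} Let $w',w\in F_+(v)$ with $w'<_0w$, and put $k=i(w)$. We claim that $w$ has a facet $u$ with
\begin{equation}\label{claimu}
v<_0u<_0w.
\end{equation}
By (Z2), $z(w,w')<z(v,w')=k$. The $h_0$-predecessor of $w$ has zero number $k-1$ or $k$ with $w$. By (Z3), the number $z(\cdot,w)$ changes by at most one in each step of $h_0$. Hence there is a $<_0$-largest $y$ with
$$w'\le_0y<_0w,\qquad z(y,w)=k-1.$$

We first show $i(y)\ne k$. This is clear if the $h_0$-successor $y^+$ of $y$ is $w$. Otherwise $z(y^+,w)=k$. By (Z3), $y^+\leadsto y$, and $w$ lies between $y$ and $y^+$ at $x=1$. Thus $y^+$ and $w$ lie on the same side of $y$, at both boundaries. Then (Z0) implies $i(y)=z(y^+,y)\equiv k-1\pmod2$, as required.

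By (Z4) and maximality of $y$, one of $y,w$ connects to the other. By (Z1) we must have $w\leadsto y$. If $y$ is a facet of $w$, take $u=y$. Otherwise choose a facet $u$ of $w$ with $u\leadsto y$. Since $z(u,w)=k-1=z(y,w)$, (Z2) implies $u<_0w$. Suppose $u<_0v$. Applying (Z2) to $u\leadsto y$ and to $w\leadsto u$ then gives
$$z(y,v)<z(u,v)<z(w,v)=k.$$
But $v\leadsto w$ gives $z(v,y)\ge z(w,y)=k-1$. This contradiction proves \eqref{claimu}.

By \eqref{claimu}, the completion of $u\lessdot w\lessdot v$ lies between $v$ and $u$ in $<_0$. It belongs to $F_+(v)$ and is adjacent to $w$ in that core. Applying $\kappa$ and $\rho$, we conclude the following for any core of $v$ and either $\iota$: every member except the $<_\iota$-nearest to $v$ is adjacent to a member which is $<_\iota$-nearer. As in the proof of lemma~\ref{lem:orders}(c), the $<_0$-nearer end of any arrow is its $<_1$-farther end. For one value of $\iota$ we therefore obtain a unique first member, and for the other a unique last member. The dual argument applies to fans. This proves (iii).

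\emph{Overlap.} Both $\sigma_f$ and $\sigma_f^{-1}$ are Sturm permutations, by $\rho$. Hence lemma~\ref{lem:L} proves (iv).
\end{proof}

\section{From templates to meanders}\label{sec4}

In this section $\C$ is an abstract Sturm template. We write $y^-$ and $y^+$ for the predecessor and successor of $y$ in $h_0$.

\begin{lem}\label{lem:morse}
The permutation $\sigma=h_0^{-1}\circ h_1$ is dissipative and has odd length. Its Morse numbers are $i_j=\dim h_0(j)$.
\end{lem}

\begin{proof}[\textbf{Proof.}]
We first show, by induction, that each cell $v$ of positive dimension has facets of both signs. This holds for edges. Let $\dim v\ge2$ and suppose all facets have sign $+$. The first member $w$ of $F_+(v)$ has a facet $u$ of sign $-$. By \eqref{diamond}, the completion of $u\lessdot w\lessdot v$ sends an arrow to $w$. This is a contradiction. The other sign follows by $\kappa$.

Consequently $h_0(1)$ and $h_0(N)$ are vertices. The arrows at a vertex are the same in $G_0$ and $G_1$. Hence $h_1(1)=h_0(1)$ and $h_1(N)=h_0(N)$. Moreover $\dim h_0(j)\equiv j-1\pmod 2$, so $N$ is odd.

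Let $y=h_0(j)$. By \eqref{graphs}, $y<_1y^+$ holds precisely if the smaller of $\dim y$ and $\dim y^+$ is even. The sign in \eqref{morse} is therefore $(-1)^{j+1}$ if the dimension increases from $y$ to $y^+$, and $(-1)^j$ if it decreases. This proves the lemma.
\end{proof}

The next proposition passes from the local overlap condition to global planarity. We use lemma~\ref{lem:orders}(b) throughout, without further reference.

\begin{prop}\label{prop:meander}
The permutation $\sigma$ is a meander.
\end{prop}

\begin{proof}[\textbf{Proof.}]
Suppose not. Among all arcs which cross another arc, choose $\{a,b\}$ of minimal length in $<_1$. Let $a\lessdot b$ and $n=\dim b$. By $\kappa$ we may assume $b=a^+$. Let $\prec$ be $<_1$ or its reverse, such that $b\prec a$. All intervals refer to $\prec$. By \eqref{graphs}, the orders $\prec$ and $<_0$
\begin{equation}\label{agree}
\begin{aligned}
&\text{agree on incidences of dimensions }(n+1,n)\text{ and }(n-1,n-2),\\
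&\text{disagree on incidences of dimensions }(n+2,n+1),\ (n,n-1),\ (n-2,n-3).
\end{aligned}
\end{equation}
We consider only arcs on the same side of the axis as $\{a,b\}$. The \emph{partner} of $y$ is the other end of its arc. It is $y^-$ if $\dim y\equiv n\pmod2$, and $y^+$ otherwise. All cells in $(b,a)$ have partners, by dissipativeness. Call a set \emph{closed} if it contains the partners of all its members. By minimality, any interval $[y,y']\subseteq(b,a)$ whose ends are partners is closed. We will show that $(b,a)$ is closed. This contradicts the choice of $\{a,b\}$.

\emph{Step 1.} We construct cells $b=b_0\prec c_1\prec b_1\prec\dots\prec c_k\prec b_k$, with $k\ge0$, such that:
\begin{itemize}
\item $b_j\in F^-(a)$, and $(b,b_j]$ is closed;
\item $c_j$ is the $\prec$-successor of $b_{j-1}$, is a cofacet of $b_{j-1}$ and $b_j$, and $c_j^+=b_j$;
\item the $\prec$-successor of $b_k$ is a facet of $b_k$.
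\end{itemize}
Suppose $b_j$ has been constructed, and its $\prec$-successor $c$ is a cofacet of $b_j$. Then $b_j\prec c\prec a$ and $a<_0b_j<_0c$. The completion $b'$ of $a\lessdot b_j\lessdot c$ therefore satisfies $c\prec b'\prec a$. By \eqref{agree}, $c<_0b'$ and $b'\in F^-(a)$. Also $b'\neq b$. We claim $b'=c^+$.

Suppose first that $e:=c^+$ is a cofacet of $c$. Then $e\prec c$, and $c<_0e<_0b'$. The completion $c'$ of $b'\lessdot c\lessdot e$ satisfies $e<_0c'<_0b'$. Hence $c'\prec e$. Since $a<_0c'<_0b'$, the completion $b''$ of $a\lessdot b'\lessdot c'$ satisfies $a<_0b''<_0c'$. Hence $b''\in F^-(a)$ and $b''\prec c'$. Now $b=a^+$ is the $\prec$-farthest member of $F^-(a)$ from $a$, by lemma~\ref{lem:orders}(c). Altogether,
$$b\preceq b''\prec c'\prec e\prec c.$$
Thus $e$ lies in the closed set $(b,b_j]$, but its partner $c$ does not. This contradiction shows that $c^+$ is a facet of $c$.

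Apply $(L_0)$ to $a\lessdot b'$. Since $a^+=b$ is a cofacet of $a$ other than $b'$, the cell $(b')^-$ must be a cofacet of $b'$. Now $(L_0)$, applied to $b'\lessdot c$, gives $b'=c^+$. The interval $[c,b']$ is closed, and we put $c_{j+1}=c$, $b_{j+1}=b'$. The construction ends, by finiteness.

\emph{Step 2.} Reverse the incidence relation and both orders. This interchanges the roles of $a$ and $b$. It preserves \eqref{agree}, lemma~\ref{lem:orders}(b),(c), and $(L_0)$, which is all that step~1 used. We obtain cells $a=a_0\succ r_1\succ a_1\succ\dots\succ r_\ell\succ a_\ell$ such that:
\begin{itemize}
\item $a_i\in F_-(b)$, and $[a_i,a)$ is closed;
\item $r_i$ is the $\prec$-predecessor of $a_{i-1}$, is a facet of $a_{i-1}$ and $a_i$, and $r_i^-=a_i$;
\item the $\prec$-predecessor of $a_\ell$ is a cofacet of $a_\ell$.
\end{itemize}

\emph{Step 3.} We show $a_i\in F_-(b_j)$ for all $i,j$. This is known if $i=0$ or $j=0$. For induction on $i+j$, abbreviate
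$$p=b_{j-1},\quad c=c_j,\quad p'=b_j,\qquad q=a_{i-1},\quad r=r_i,\quad q'=a_i.$$
We know $q,q'\in F_-(p)$ and $q\in F_-(p')$. In particular
$$p\prec c\prec q'\prec r\prec q,\qquad q'<_0r<_0q<_0p<_0c.$$
The completion $\hat p$ of $q'\lessdot p\lessdot c$ satisfies $c\prec\hat p\prec q'$. Hence $c<_0\hat p$ and $q'\in F_-(\hat p)$. It remains to show $\hat p=p'$. Suppose otherwise.

The completion $\hat q$ of $r\lessdot q'\lessdot\hat p$ satisfies $r<_0\hat q<_0\hat p$. Hence $\hat q\in F^-(r)$ and $r\prec\hat q$. We have $\hat q\ne q$, since otherwise $p,p',\hat p$ would be three middles between $q$ and $c$. The cell $q$ is the $\prec$-nearest member of $F^-(r)$ to $r$. Lemma~\ref{lem:orders}(c) therefore gives $\hat q<_0q<_0c$.

The completion $p^*$ of $\hat q\lessdot\hat p\lessdot c$ now satisfies $\hat q<_0p^*<_0c$. Hence $p^*\prec c$. We have $p^*\ne p$, since otherwise $q,q',\hat q$ would be three middles between $r$ and $p$.

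We apply $(L_1)$ three times. The $\prec$-predecessor of $c$ is the facet $p\ne p^*$. By $(L_1)$ for $p^*\lessdot c$, the $\prec$-successor of $p^*$ is a facet of $p^*$. The $\prec$-successor of $r$ is the cofacet $q\neq\hat q$. By $(L_1)$ for $r\lessdot\hat q$, the $\prec$-predecessor of $\hat q$ is a cofacet of $\hat q$. By $(L_1)$ for $\hat q\lessdot p^*$, these two cells are then $h_1$-neighbors. This contradicts $p^*\prec c\prec\hat q$.

\emph{Step 4.} By step~3, $a_\ell\lessdot b_k$ and $b_k\prec a_\ell$. The final properties in steps~1 and~2 are exactly the hypotheses of $(L_1)$ for this incidence. Hence $b_k$ and $a_\ell$ are $h_1$-neighbors. Therefore $(b,a)=(b,b_k]\cup[a_\ell,a)$ is closed, and the proposition is proved.
\end{proof}

\section{From meanders to attractors}\label{sec5}

Let $\C$ be a Sturm template. By section~\ref{sec4} and \cite{firo99}, there is a nonlinearity $f$ with $\sigma_f=h_0^{-1}\circ h_1$. We identify the cells of $\C$ with the equilibria of $f$ via $h_0$. The orders $<_\iota$ then become the boundary orders, and dimensions become Morse indices.

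\begin{prop}\label{prop:rigid}
With this identification, $\C$ and $\C_f$ have the same incidences and the same signs.
\end{prop}

\begin{proof}[\textbf{Proof.}]
We first show that $w\lessdot v$ in $\C$ implies $v\leadsto w$. We use induction on the distance of $v$ and $w$ in $h_0$. For neighbors, this is (Z3). Otherwise $(L_0)$ leaves two cases. Either the $h_0$-neighbor $c$ of $v$ towards $w$ is a cofacet of $v$, or the $h_0$-neighbor of $w$ towards $v$ is a facet of $w$. The two cases are dual, so we treat the first. Put $n=i(v)$.

The cell $v$ is not between $c$ and $w$ in $<_0$. By lemma~\ref{lem:orders}(b), it is between them in $<_1$. The completion $v'$ of $w\lessdot v\lessdot c$ in $\C$ lies between $c$ and $w$ in $<_0$. By induction,
$$c\leadsto v,\qquad c\leadsto v'\leadsto w.$$
Let $v''$ be the completion of $w\lessdot v'\lessdot c$ in $\C_f$. By proposition~\ref{prop:nec}, $v''$ lies between $c$ and $w$ in $<_1$, as $v$ does. Thus $v$ and $v''$ are facets of $c$ in $\C_f$ which lie on the same side of $c$ at $x=1$. They then lie on the same side at $x=0$, too.

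Suppose $v''\ne v$. Since $v$ is an $h_0$-neighbor of $c$, it lies between $v''$ and $c$ in $<_0$. Hence it also lies between $v''$ and $w$. Applying (Z2) to $c\leadsto v''$ and to $v''\leadsto w$ gives
\begin{equation}\label{squeeze}
n=z(c,v)>z(v'',v)>z(w,v).
\end{equation}
On the other hand, $w$ is not between $c$ and $v$ in $<_1$. By (Z3) and (Z1),
$$z(v,w)=z(c,w)\ge i(w)=n-1.$$
This contradicts \eqref{squeeze}. Therefore $v=v''\leadsto w$.

Equality of the incidences follows by induction on the dimension. Suppose the $(n-1)$-skeleta agree, and let $v$ be an $n$-cell. Its boundary in $\C$ is an $(n-1)$-sphere. We have just shown that this sphere is a subcomplex of the boundary sphere of $v$ in $\C_f$. A sphere contains no proper subcomplex which is a sphere of the same dimension. Hence the two boundaries coincide. Finally, in both complexes $[v:w]=+1$ is equivalent to $v<_0w$.
\end{proof}

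\begin{proof}[\textbf{Proof of theorem~\ref{thm:main}.}]
Proposition~\ref{prop:nec} proves necessity and identifies the Hamiltonian paths. Lemma~\ref{lem:morse} and propositions~\ref{prop:meander}, \ref{prop:rigid} prove sufficiency. Every Sturm permutation $\sigma_f$ arises, from the template $\C_f$. Two templates with the same permutation $\sigma_f$ are both isomorphic to $\C_f$, by proposition~\ref{prop:rigid}.
\end{proof}

\section{The Sturm 3-balls with $N$ equilibria}\label{sec6}

For 3-balls it is convenient to use the description of \cite[theorem~1.2 and section~4]{firo3d-3}. A \emph{plane bipolar map} is an acyclic directed plane graph with a unique source $\mathbf N$ and a unique sink $\mathbf S$, both on the outer face. It is a \emph{Western disk} if its two boundary paths, the \emph{meridians}, form a simple cycle, and if no interior edge starts at a boundary vertex other than $\mathbf N$. \emph{Eastern disks} are obtained by reversing all edges.

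The Sturm permutations of 3-balls correspond bijectively to the following objects. Weld a Western disk $\mathbf W$ to an Eastern disk $\mathbf E$, along both meridians. On each meridian, the Western face at the first edge and the Eastern face at the last edge must share at least one meridian edge. By Euler's formula, a 3-ball with $n+2$ edges has $N=2n+7$ cells.

We also use the bijection of Bonichon, Bousquet-M\'elou and Fusy \cite[section~3]{bbf}. It maps Baxter permutations of length $k$ with $a$ right-to-left maxima to plane bipolar maps with $k$ edges and sink degree $a$. Inversion of permutations corresponds to the mirror reflection of maps.

Call a Western disk \emph{reduced} if, on each meridian, the face at the first edge contains no further edge of that meridian. The \emph{size} of a reduced disk is its number of edges minus two.

\begin{lem}\label{lem:disks}
The series $\Phi$ of \eqref{Phi} counts reduced Western disks by size. The series $\Psi$ counts the mirror symmetric ones.
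\end{lem}

\begin{proof}[\textbf{Proof.}]
The disk without interior edges contributes $1$. In any other reduced disk, delete the two meridian edges at $\mathbf N$. The rest of the boundary is an undirected path $P$ through $\mathbf S$, possibly of length zero. Contract $P$ to a point. The result is a plane bipolar map, with $k$ edges and sink degree $a$, say.

Conversely, take such a map and detach its $a$ edges from the sink. We must place their ends on a path $P$, in their order from left to right, and we must place $\mathbf S$. Coincidences are allowed. The disk is reduced precisely if both endpoints of $P$ are occupied by one of these $a+1$ marks. There are thus $a$ gaps of nonnegative length between consecutive marks. To avoid duplicates, we list $\mathbf S$ before all marks which coincide with it. If $\mathbf S$ comes first, the gaps contribute $(1-t)^{-a}$. In each of the other $a$ positions, the gap before $\mathbf S$ is positive, and the contribution is $t(1-t)^{-a}$. This gives $\Phi$.

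In the mirror symmetric case the map is symmetric, and $\mathbf S$ is the midpoint of $P$. We may freely choose the $\lfloor a/2\rfloor$ gaps on one side of $\mathbf S$. Each of them occurs twice. This gives $\Psi$.
\end{proof}

\begin{proof}[\textbf{Proof of theorem~\ref{thm:count}.}]
In $\mathbf W$, shorten to a single edge the initial segment of each meridian which borders its first face. In $\mathbf E$, do the same with the final segments. We obtain two reduced disks. Record also the lengths $\ell,\ell'\ge1$ of the two overlaps.

These four data are independent, and they determine the 3-ball. Indeed, each meridian consists of three successive parts: the edges which precede the final Eastern segment, the overlap, and the edges which follow the initial Western segment. The first part is recorded in the reduced Eastern disk, and the third in the reduced Western disk. The total number $n+2$ of edges is the sum of the two sizes and of $\ell+\ell'$. Lemma~\ref{lem:disks} therefore proves \eqref{T}.

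For \eqref{U} we count fixed points. The action of the trivial equivalences is described in \cite[section~3]{firo3d-3}.
\begin{itemize}
\item $\rho$ reflects each hemisphere and swaps the meridians. Its fixed points have two symmetric disks and $\ell=\ell'$. They contribute $\Psi(t)^2/(1-t^2)$.
\item $\kappa$ swaps the hemispheres and the meridians. In its fixed points one disk determines the other, and $\ell=\ell'$. They contribute $\Phi(t^2)/(1-t^2)$.
\item $\kappa\rho$ swaps the hemispheres and preserves each meridian. Its fixed points contribute $\Phi(t^2)/(1-t)^2$.
\end{itemize}
Burnside's lemma gives \eqref{U}.

Finally, let $\gamma_n$ be the coefficients of $\Phi(t)/(1-t)$, and let $B_n=\sum_a\beta_{n,a}$ be the Baxter numbers. Then $\gamma_n\ge B_n$, by \eqref{Phi}. Also $\gamma_n\le B_{n+2}$, because $\gamma_n$ counts Western disks with $n+2$ edges which are reduced on one specified meridian. The Baxter numbers have order $8^n(n+1)^{-4}$; see \cite{cghk}. So do the $\gamma_n$. Since $(n+1)^{-4}$ is summable, so does their convolution square $T_{2n+7}$. The bound $T_N/4\le U_N\le T_N$ completes the proof.
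\end{proof}

For $k=1,\dots,4$, the rows $(\beta_{k,a})_{a\ge1}$ are $(1)$, $(1,1)$, $(2,3,1)$, $(6,9,6,1)$. Moreover $B_5=92$. The numbers of Baxter involutions of lengths $1,\dots,5$ are $1,2,4,10,24$. We obtain
\begin{align*}
\Phi&=1+t+4t^2+14t^3+55t^4+238t^5+\dots,\\
\Psi&=1+t+2t^2+4t^3+11t^4+26t^5+\dots,
\end{align*}
and hence the following table.
\begin{center}
\begin{tabular}{c|rrrrrr}
$N$&7&9&11&13&15&17\\\hline
$T_N$&1&4&16&64&266&1166\\
$U_N$&1&2&7&21&81&322
\end{tabular}
\end{center}
The sum $1+2+7+21=31$ recovers the count of \cite{firo3d-3}.

\section{Examples in higher dimensions}\label{sec7}

\subsection{Products}

The Sturm realization of all hypercubes is stated without proof in \cite[section~8]{firo3d-3}. It is a special case of the next result.

\begin{prop}\label{prop:product}
The Cartesian product of two Sturm templates is a Sturm template, under the usual product orientation
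$$[v\times y:v'\times y]=[v:v'],\qquad[v\times y:v\times y']=(-1)^{\dim v}[y:y'].$$
\end{prop}

\begin{proof}[\textbf{Proof.}]
Arrange the cells $v\times y$ in blocks, by the order $<_0$ of $v$. Within each block, order by $<_0$ of $y$ if $\dim v$ is even, and by its reverse otherwise. This is a Hamiltonian path of $G_0$, and all arrows point forward. The same description holds for $G_1$, with the two factors interchanged. This proves (i) and (ii).

Each core of the product consists of a core of the first factor and a core of the second, possibly empty or reversed. Any two members of different parts share a facet. They are thus joined by an arrow. All these arrows run from the same part to the other, by the block order. Hence the core is bipolar. The same argument applies to fans.

By symmetry it remains to check $(L_0)$. For incidences within a block, this is $(L_0)$ in the second factor. Now consider $v'\times y\lessdot v\times y$. Their blocks are traversed in opposite directions. Suppose the neighbors of these two cells, towards each other, stay in the respective blocks. Then they are $v'\times\hat y$ and $v\times\hat y$, with the same $\hat y$. Both are facets or both are cofacets, so the hypothesis of $(L_0)$ fails. Otherwise both neighbors have second component $y$, and $(L_0)$ in the first factor applies.
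\end{proof}

\subsection{A 3-cell which is not a Sturm 3-ball}

One might try to characterize Sturm complexes cell by cell. The following 4-ball shows that this fails. It has vertices $\mathbf N,m,\mathbf S$. The edges $p,p'$ run from $\mathbf N$ to $m$, the edges $q,q'$ from $m$ to $\mathbf S$, and the edge $r$ from $\mathbf N$ to $\mathbf S$. The other cells have the boundaries $\partial v=\sum[v:w]\,w$ given by
\begin{gather*}
\partial g_1=p'-p,\qquad\partial g_2=r-p'-q,\qquad\partial g_3=q'-q,\\
\partial g_4=r-p'-q',\qquad\partial g_5=r-p-q',\\
\partial c_1=g_3+g_4-g_2,\qquad\partial c_2=g_5-g_1-g_4,\qquad\partial\cO=g_3+g_5-g_1-g_2,\\
\partial Q=c_1+c_2-\cO.
\end{gather*}
The closed 3-cells $c_1,c_2$ meet in the closed face $g_4$. Their union is a ball with boundary $\partial\cO$. Hence the complex is regular. All arrows of $G_0$ and $G_1$ point forward along
\begin{align*}
h_0&=\mathbf N\ p\ g_1\ p'\ m\ q\ g_2\ \cO\ Q\ c_1\ g_3\ q'\ g_4\ c_2\ g_5\ r\ \mathbf S,\\
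h_1&=\mathbf N\ r\ g_2\ c_1\ g_4\ p'\ g_1\ c_2\ Q\ \cO\ g_5\ p\ m\ q'\ g_3\ q\ \mathbf S,
\end{align*}
respectively. Each core and fan has at most three members, and they lie on a directed path. The permutation
$$\sigma=(1\ 16\ 7\ 10\ 13\ 4\ 3\ 14\ 9\ 8\ 15\ 2\ 5\ 12\ 11\ 6\ 17)$$
is the 3-nose Sturm permutation $\sigma_{22}$ of \cite{firo23}. By lemma~\ref{lem:L} and theorem~\ref{thm:main}, our complex is its signed Sturm complex.

Now restrict to the closure of $\cO$, with the inherited signs. There $p\lessdot g_1$ and $q'\lessdot g_5$ are both trailing, with sign $-$. But $p\lessdot g_5$ also has sign $-$, so (iv) fails. Thus a closed cell of a signed Sturm complex need not be a signed Sturm complex itself.

\subsection{The 120-cell}

For Sturm dodecahedra, one hemisphere has at most two faces \cite[section~7.5]{firo3d-3}. In view of the last example, we cannot simply quote this for the facets of a 4-ball. We use the following lemma instead.

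\begin{lem}\label{lem:separate}
Let $\cO$ be a 3-cell of a signed Sturm complex. Suppose its neighbors in $h_0$ and $h_1$ are all facets of $\cO$. If $g\in F_-(\cO)$ and $g'\in F_+(\cO)$ share an edge, then $g$ or $g'$ is one of these neighbors.
\end{lem}

\begin{proof}[\textbf{Proof.}]
Let $y$ be the shared edge. By \eqref{diamond}, $[g:y]=[g':y]$. By $\rho$ we may assume that this sign is $-$. Then
$$y<_0g<_0\cO<_0g',\qquad g<_1\cO<_1g'<_1y.$$
Let $b$ be the $h_1$-predecessor of $\cO$, and $b'$ its $h_0$-successor. Suppose $g\ne b$ and $g'\ne b'$. Applying (Z2) to $\cO\leadsto g'\leadsto y$ at $x=0$, and to $\cO\leadsto g\leadsto y$ at $x=1$, gives
$$2=z(\cO,b')>z(g',b')>z(y,b'),\qquad2=z(\cO,b)>z(g,b)>z(y,b).$$
Hence $b<y<b'$ on all of $[0,1]$, and $z(b,b')=0$. But $b<_1\cO<_1b'$, so (Z3) gives $z(b',b)=z(\cO,b)=2$. This is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of theorem~\ref{thm:120}.}]
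The 120-cell $Q$ has 120 dodecahedral facets, 720 pentagons, and 600 vertices. Each vertex lies in four facets, any two of which share one of the six pentagons at that vertex. Suppose $Q$ carries the signs of a Sturm complex.

At most four facets are $h_\iota$-neighbors of $Q$. Lemma~\ref{lem:separate} applies to each of the others. For such a facet $\cO$, the adjacency graph of its faces is the graph of the icosahedron, which is 5-connected. It stays connected when we remove the at most four $h_\iota$-neighbors of $\cO$. By the lemma, all remaining faces lie in the same core. The other core consists of neighbors only. Each core contains at most one neighbor for each $\iota$. Hence
\begin{equation}\label{eta}
\min_s|F_s(\cO)|\le2
\end{equation}
for at least 116 facets. For the other facets the minimum is at most $6$.

Say that a facet $\cO$ \emph{emits} its pentagon $g$ if $[Q:\cO][\cO:g]=+1$, and \emph{receives} $g$ otherwise. By \eqref{diamond}, each pentagon is emitted by one facet and received by another. Color $\cO$ red if it receives at most six pentagons, and blue otherwise. Let $M$ count the pentagons whose two facets have the same color. Each of them is received by a red facet or emitted by a blue one. By \eqref{eta},
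\begin{equation}\label{upper}
M\le116\cdot2+4\cdot6=256.
\end{equation}

At a vertex, the four facets split by color as $2+2$, $3+1$, or $4+0$. Accordingly $2$, $3$, or $6$ of the pentagons at that vertex are counted by $M$. Let $V$ count the vertices of type $3+1$. Then $5M\ge1200+V$.

Consider one of the $720-M$ pentagons between a red and a blue facet. Five further facets surround it, cyclically, one at each of its edges. Two consecutive ones have the same color, because five is odd. Hence the pentagon has a vertex of type $3+1$. Each such vertex lies on exactly three two-colored pentagons. Therefore $3V\ge720-M$.

Together, the last two estimates give $16M\ge4320$, i.e.\ $M\ge270$. This contradicts \eqref{upper}.
\end{proof}

\section{Conclusion and outlook}\label{sec8}

Theorem~\ref{thm:main} identifies Sturm permutations with Sturm templates, without any restriction on dimension or shape. For given signs, the four conditions can be checked directly on the incidence graph. Acyclicity and bipolarity produce the two boundary orders. Overlap makes these orders a meander, and forces the attractor of that meander to be the prescribed complex.

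For a complex without signs, our criterion still requires a search for a suitable orientation. Theorem~\ref{thm:120} shows that this search can fail for convex polytopes. We have not decided it for the 24-cell, for the 600-cell, or for the $m$-dimensional octahedra with $m\ge5$ left open in \cite{firo3d-3}. We also have no analogue of theorem~\ref{thm:count} for balls of dimension four or higher. See \cite{wo17} for an algorithmic approach to the count of all Sturm meanders.

\end{document}
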